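\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Characteristic Polynomials of Symmetric Wigner Matrices]
{On the Characteristic Polynomial \\[5pt]
of a Real Symmetric Wigner Matrix: \\[5pt]
A Short Proof of K\"osters' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of \textsc{K\"osters} \cite{K1}
on the bulk asymptotics of the second-order correlation function
of the characteristic polynomial of a real symmetric Wigner matrix
with finite fourth moments.
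Centering the cycles in the Leibniz formula shows that this function
is a sum of products of Hermite functions with almost linear weights.
Its limit then follows from Mehler's formula
and the Weierstrass approximation theorem.
No recursive equations or contour integrals are needed.
\end{abstract}

\maketitle

\section{Introduction}

Averages of characteristic polynomials have been a prominent topic
in random matrix theory since \textsc{Keating} and \textsc{Snaith} \cite{KS}
used them to model the moments of the Riemann zeta-function.
For the Gaussian Orthogonal Ensemble (GOE), their local asymptotics
were found by \textsc{Br\'ezin} and \textsc{Hikami} \cite{BH}.
For Hermitian Wigner matrices, the second-order correlation function
was treated by \textsc{G\"otze} and \textsc{K\"osters} \cite{GK},
and those of higher order by \textsc{Shcherbina} \cite{Sh}.
For real symmetric Wigner matrices, the second-order correlation function
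was treated by \textsc{K\"osters}, both in the bulk \cite{K1}
and at the edge \cite{K2} of the spectrum.
This note contains a simpler proof of the main theorem of \cite{K1}.

The setting is as follows.
Fix a probability distribution $Q$ on $\mathbb{R}$ with
\begin{align}
\label{moments}
\int x \ Q(dx) = 0 \,, \quad
\int x^2 \ Q(dx) = 1 \,, \quad
b := \int x^4 \ Q(dx) < \infty \,.
\end{align}
Let $X_N = (X_{ij})_{1 \le i,j \le N}$ be a symmetric random matrix
for which the variables $X_{ii}/\sqrt{2}$ and $X_{ij}$ ($i<j$)
are independent, each with distribution $Q$, and put
\begin{align}
\label{fdef}
f(N;x,y) := \ee \big( \det(X_N - x I_N) \cdot \det(X_N - y I_N) \big) \,.
\end{align}
We write $\varrho(\xi) := \frac{1}{2\pi}\sqrt{4-\xi^2}$
for the semi-circle density, and
\begin{align}
\label{Tdef}
T(x) := \frac12 \left( \frac{\sin x}{x^3} - \frac{\cos x}{x^2} \right)
= \frac18 \int_{-1}^{+1} (1-v^2) \cos(xv) \ dv \,.
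\end{align}
The second equality comes from integrating by parts twice,
and the integral also supplies the value $T(0) := 1/6$.

\begin{theorem}[\textsc{K\"osters} \cite{K1}]
\label{maintheorem}
Assume \eqref{moments}.
Then, for all $\xi \in (-2,+2)$ and all $\mu,\nu \in \mathbb{R}$,
\begin{multline*}
\lim_{N \to \infty} \sqrt{\frac{2\pi}{N^3}} \cdot \frac{1}{N!} \cdot e^{-N\xi^2/2}
\cdot f \left( N; \sqrt{N}\xi + \frac{\mu}{\sqrt{N}\varrho(\xi)},
\sqrt{N}\xi + \frac{\nu}{\sqrt{N}\varrho(\xi)} \right) \\
= \exp \Big( \tfrac{b-3}{2} \Big) \cdot e^{\xi(\mu+\nu)/(2\varrho(\xi))}
\cdot (2\pi\varrho(\xi))^3 \cdot T(\pi(\mu-\nu)) \,.
\end{multline*}
\end{theorem}

The proof in \cite{K1} has two parts.
First, six coupled recursions are reduced to a differential equation
for the exponential generating function of $f$.
Second, the Cauchy integral for the coefficients is split into four pieces.
Three of them are estimated separately, and the main one is evaluated
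by a series expansion, a change of contour and Laplace inversion.
A combinatorial alternative to the first part is due to
\textsc{Beck}, \textsc{Lv} and \textsc{Potechin} \cite{BLP},
who obtain the generating function, in greater generality,
by classifying the components of the multigraph formed by two permutations.

Our argument replaces both parts.
We expand a single determinant into orthogonal terms
and read off an exact formula for $f$
as a weighted sum of products $\psi_k(x)\psi_k(y)$ of Hermite functions.
After rescaling, the weight of the $k$th product is
$e^{(b-3)/2}(1-k/N)_+$ up to an error $O(1/N)$, where $t_+ := \max(t,0)$.
For the exponential weights $e^{-sk/N}$, such sums are given
in closed form by Mehler's formula.
Since $(1-t)_+$ is continuous, we can simply approximate it
by linear combinations of exponentials, and the Cauchy--Schwarz inequality
controls the error.
In particular, we need no asymptotics for individual Hermite functions.
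The argument also explains the shape of $T$:
the linear weight produces the factor $1-v^2$ in \eqref{Tdef},
without which the integral would be a multiple of the sine kernel
known from the Hermitian case.

The individual devices have been used before.
The link between expected characteristic polynomials,
matchings and Hermite polynomials is found in
\textsc{Godsil} and \textsc{Gutman} \cite{GG}
and \textsc{Forrester} and \textsc{Gamburd} \cite{FG}.
An exact resummation of the cycle expansion over matchings,
which is the idea behind \eqref{expansion} below,
underlies the recent work of \textsc{Koehler} and \textsc{Leung} \cite{KL},
whose limit theorem concerns points outside the spectrum.
The approximation argument is that of \textsc{Karamata} \cite{Ka},
and Mehler's formula has been combined with Tauberian theorems
to bound weighted Hermite sums, for instance by \textsc{Mhaskar} \cite{Mh}.
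Our contribution is to show that these ideas lead directly
to Theorem \ref{maintheorem}.
No result from these papers is assumed below.

\section{Hermite Expansions}

This section contains the two identities on which the proof rests.
We abbreviate $b^* := \frac12(b-3)$, write $\ii$ for the imaginary unit,
and recall the Gaussian integral
\begin{align}
\label{gauss}
\int_{-\infty}^{+\infty} e^{-su^2 + \ii\eta u} \ du
= \int_{-\infty}^{+\infty} e^{-su^2} \cos(\eta u) \ du
= \sqrt{\frac{\pi}{s}} \, e^{-\eta^2/(4s)}
\qquad (s > 0, \ \eta \in \mathbb{C}) \,.
\end{align}
With $G$ a standard Gaussian random variable,
the monic Hermite polynomials are
\begin{align}
\label{hermite}
H_k(x) := \ee (x + \ii G)^k
= \sum_{0 \le j \le k/2} \binom{k}{2j} (2j-1)!! \ (-1)^j \, x^{k-2j} \,.
\end{align}
Here $\binom{k}{2j}(2j-1)!!$ is the number of permutations of $k$ points
which consist of $j$ disjoint transpositions and $k-2j$ fixed points.
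We normalize the Hermite functions by
$$
\psi_k(x) := e^{-x^2/4} \, H_k(x) / \sqrt{k!} \,.
$$

\begin{lemma}
\label{exact}
Define $a_0,a_1,\hdots$ by
$\sum_{m \ge 0} a_m z^m = e^{b^* z^2} (1-z)^{-2}$.
Then, for all $x,y \in \mathbb{C}$,
\begin{align}
\label{exactformula}
e^{-(x^2+y^2)/4} \cdot \frac{f(N;x,y)}{N!}
= \sum_{k=0}^{N} a_{N-k} \, \psi_k(x) \, \psi_k(y) \,.
\end{align}
Moreover, the sequence $(a_m - e^{b^*} m)_{m \ge 0}$ is bounded.
\end{lemma}

\begin{proof}
For a cycle $c = (i_1 \, \hdots \, i_l)$ of length $|c| = l \ge 1$, put
$$
X_c := X_{i_1 i_2} X_{i_2 i_3} \cdots X_{i_l i_1}
\qquad\text{and}\qquad
Y_c := \ee X_c - X_c \,.
$$
In the Leibniz formula for $\det(xI_N - X_N)$,
the term belonging to a permutation, sign included,
is a product over its cycles.
The factor is $x - X_c$ if $|c| = 1$, and $-X_c$ otherwise.
In other words, it is
$$
x + Y_c \quad (|c| = 1) \,, \qquad
-1 + Y_c \quad (|c| = 2) \,, \qquad
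0 + Y_c \quad (|c| \ge 3) \,.
$$
Multiply out these products.
The cycles for which $Y_c$ is selected form a permutation $\sigma$
of some subset of $\{1,\hdots,N\}$, whose size we denote by $|\sigma|$.
The other cycles form an arbitrary permutation of the remaining points
and carry the constants $x$, $-1$, $0$.
By \eqref{hermite}, their total contribution is $H_{N-|\sigma|}(x)$. Hence
\begin{align}
\label{expansion}
\det(xI_N - X_N) = \sum_{\sigma} H_{N-|\sigma|}(x) \, Y_\sigma \,,
\qquad Y_\sigma := \prod_{c \in \sigma} Y_c \,,
\end{align}
where $\sigma$ runs over all permutations of all subsets of $\{1,\hdots,N\}$,
the empty one included, and $c$ runs over the cycles of $\sigma$.

Attach to $\sigma$ the set of undirected edges $\{i,\sigma(i)\}$,
a fixed point giving a loop.
Up to sign, $Y_\sigma$ is a product with one factor for each edge $\{i,j\}$,
namely $X_{ij}^2 - 1$ if the edge comes from a transposition,
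and $X_{ij}$ otherwise.
All these factors are centered and square-integrable.
By independence, $\ee(Y_\sigma Y_\tau) = 0$ as soon as
some edge belongs to only one of $\sigma$ and $\tau$.
The edge sets agree precisely when $\tau$ arises from $\sigma$
by reversing some cycles of length at least $3$,
and then $|\tau| = |\sigma|$ and $Y_\tau = Y_\sigma$.
Now $\ee Y_c^2$ equals $2$, $b-1$, $1$
for $|c| = 1$, $|c| = 2$, $|c| \ge 3$, respectively,
and in the last case there are two orientations. Therefore
$$
\sum_{\tau} \ee(Y_\sigma Y_\tau) = \prod_{c \in \sigma} w_{|c|} \,,
\qquad\text{where } w_2 := b-1 \text{ and } w_l := 2 \text{ for } l \ne 2 \,.
$$

A set of size $m = \sum_l l \, n_l$ has $m! / \prod_l (l^{n_l} \, n_l!)$
permutations with $n_l$ cycles of length $l$ for each $l$.
So the sum of $\prod_{c \in \sigma} w_{|c|}$ over all its permutations
is $m!$ times the coefficient of $z^m$ in
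$$
\exp \bigg( \sum_{l=1}^{\infty} \frac{w_l \, z^l}{l} \bigg)
= \frac{e^{b^* z^2}}{(1-z)^2} \,,
$$
that is, $m! \, a_m$.
Multiplying the expansions \eqref{expansion} for $x$ and $y$
and taking expectations, we arrive at
$$
f(N;x,y) = \sum_{m=0}^{N} \binom{N}{m} \, m! \, a_m \, H_{N-m}(x) \, H_{N-m}(y) \,,
$$
which is \eqref{exactformula}.
Finally, $a_m = \sum_{j \ge 0} (m+1-2j)_+ \, (b^*)^j / j!$, and so
\[
|a_m - e^{b^*} m| \le \sum_{j=0}^{\infty} |1-2j| \, \frac{|b^*|^j}{j!} < \infty \,.
\qedhere
\]
\end{proof}

The second identity is classical, and so is its derivation from \eqref{hermite}
(compare Section~6.1 in \textsc{Andrews}, \textsc{Askey} and \textsc{Roy} \cite{AAR}).
We include it to keep the argument self-contained.

\begin{lemma}[Mehler's formula]
\label{mehler}
For $x,y \in \mathbb{C}$ and $0 \le z < 1$,
$$
\sum_{k=0}^{\infty} \psi_k(x) \, \psi_k(y) \, z^k
= \frac{1}{\sqrt{1-z^2}} \,
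\exp \left( - \frac{(x+y)^2}{8} \cdot \frac{1-z}{1+z}
            - \frac{(x-y)^2}{8} \cdot \frac{1+z}{1-z} \right) .
$$
\end{lemma}

\begin{proof}
Let $G'$ be an independent copy of $G$.
By \eqref{hermite}, the left-hand side equals
$$
e^{-(x^2+y^2)/4} \ \ee \exp \big( z (x + \ii G)(y + \ii G') \big) \,.
$$
Sum and expectation may be interchanged because the exponential series
is dominated by the integrable variable
$\exp \big( \frac{z}{2} (|x|+|G|)^2 + \frac{z}{2} (|y|+|G'|)^2 \big)$.
Put $\alpha_\pm := (x \pm y)/\sqrt{2}$ and $G_\pm := (G \pm G')/\sqrt{2}$.
Then $G_+$ and $G_-$ are independent standard Gaussian variables,
$x^2 + y^2 = \alpha_+^2 + \alpha_-^2$, and
$$
(x + \ii G)(y + \ii G')
= \tfrac12 (\alpha_+ + \ii G_+)^2 - \tfrac12 (\alpha_- + \ii G_-)^2 \,.
$$
Our expression thus splits into the two factors
$$
e^{-\alpha^2/4} \ \ee \exp \big( \tfrac{t}{2} (\alpha + \ii G)^2 \big)
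= \frac{1}{\sqrt{1+t}} \,
\exp \left( - \frac{\alpha^2}{4} \cdot \frac{1-t}{1+t} \right) ,
\qquad (\alpha,t) = (\alpha_\pm, \pm z) \,,
$$
which we have evaluated by \eqref{gauss} with $s = (1+t)/2$ and $\eta = t\alpha$.
\end{proof}

\section{The Proof of Theorem \ref{maintheorem}}

It is convenient to let the two arguments of $f$ vary a little more freely.

\begin{proposition}
\label{limit}
Assume \eqref{moments}, and let $(x_N)$ and $(y_N)$ be real sequences with
$$
\frac{x_N + y_N}{2\sqrt{N}} \to \xi \in \mathbb{R}
\qquad\text{and}\qquad
\sqrt{N} \, (x_N - y_N) \to \eta \in \mathbb{R} \,.
$$
Then
\begin{multline}
\label{limitformula}
\lim_{N \to \infty} \sqrt{\frac{2\pi}{N^3}} \cdot e^{-(x_N^2+y_N^2)/4}
\cdot \frac{f(N;x_N,y_N)}{N!} \\
= e^{b^*} \int_{-\infty}^{+\infty}
\big( 1 - \tfrac14 \xi^2 - u^2 \big)_+ \cos(\eta u) \ du \,.
\end{multline}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
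Take for $x_N$ and $y_N$ the two arguments of $f$ in the theorem.
Then $\eta = (\mu-\nu)/\varrho(\xi)$ and
$$
\frac{x_N^2 + y_N^2}{4}
= \frac{N\xi^2}{2} + \frac{\xi(\mu+\nu)}{2\varrho(\xi)} + O(1/N) \,.
$$
With $r := (1 - \frac14\xi^2)^{1/2} = \pi\varrho(\xi)$,
the substitution $u = rv$ and \eqref{Tdef} show that the integral
in \eqref{limitformula} equals
$8r^3 \, T(r\eta) = (2\pi\varrho(\xi))^3 \, T(\pi(\mu-\nu))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
Set $p_{N,k} := \sqrt{2\pi/N} \ \psi_k(x_N) \, \psi_k(y_N)$.
For real $x$, Lemma \ref{mehler} gives
$\sum_k \psi_k(x)^2 z^k \le (1-z^2)^{-1/2}$.
Hence, by the Cauchy--Schwarz inequality,
\begin{align}
\label{bound}
\sum_{k=0}^{\infty} |p_{N,k}| \, e^{-k/N}
\le \sqrt{\frac{2\pi}{N (1 - e^{-2/N})}} \le K
\end{align}
with an absolute constant $K$.
For continuous functions $\varphi$ on $[0,\infty)$ with $\varphi(t) = O(e^{-t})$,
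we may therefore define the linear functionals
$$
L_N(\varphi) := \sum_{k=0}^{\infty} p_{N,k} \, \varphi(k/N) \,,
\qquad
L(\varphi) := \int_{-\infty}^{+\infty}
\varphi \big( \tfrac14 \xi^2 + u^2 \big) \cos(\eta u) \ du \,.
$$
Let $g(t) := (1-t)_+$.
By Lemma \ref{exact}, the expression under the limit in \eqref{limitformula} is
$$
\sum_{k=0}^{N} \frac{a_{N-k}}{N} \, p_{N,k} = e^{b^*} L_N(g) + O(1/N) \,,
$$
because $\sum_{k \le N} |p_{N,k}| \le eK$ by \eqref{bound}.
So we have to show that $L_N(g) \to L(g)$.

Consider first $\varphi(t) = e^{-st}$ with $s = 1,2,3,\hdots$
For $z = e^{-s/N}$, we have $1 - z^2 \sim 2s/N$
and $(1-z)/(1+z) \sim s/(2N)$ as $N \to \infty$.
Thus Lemma \ref{mehler} and \eqref{gauss} yield
\begin{align}
\label{exponentials}
\lim_{N \to \infty} L_N(\varphi)
= \sqrt{\frac{\pi}{s}} \, \exp \left( - \frac{\xi^2 s}{4} - \frac{\eta^2}{4s} \right)
= L(\varphi) \,.
\end{align}

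Now let $\varepsilon > 0$.
The function $v \mapsto g(-\log v)/v$ is continuous on $(0,1]$
and vanishes near $0$.
By the Weierstrass approximation theorem,
it is uniformly within $\varepsilon$ of some polynomial $P$.
The function $h(t) := e^{-t} P(e^{-t})$ then satisfies
$|g(t) - h(t)| \le \varepsilon e^{-t}$ for all $t \ge 0$,
so that \eqref{bound} and \eqref{gauss} give
$$
|L_N(g-h)| \le K \varepsilon
\qquad\text{and}\qquad
|L(g-h)| \le \sqrt{\pi} \, \varepsilon \,.
$$
Since $L_N(h) \to L(h)$ by \eqref{exponentials} and linearity, we conclude that
$$
\limsup_{N \to \infty} |L_N(g) - L(g)| \le (K + \sqrt{\pi}) \, \varepsilon \,.
$$
Letting $\varepsilon \to 0$ finishes the proof.
\end{proof}

\begin{remark*}
Proposition \ref{limit} remains true for complex $x_N$, $y_N$ and $\eta$,
provided that $\im x_N$ and $\im y_N$ are $O(N^{-1/2})$.
Indeed, real arguments were needed only for \eqref{bound}.
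In general, Lemma \ref{mehler} with $y = \overline{x}$ gives
$$
\sum_{k=0}^{\infty} |\psi_k(x)|^2 z^k
\le \frac{1}{\sqrt{1-z^2}} \, \exp \left( \frac{(\im x)^2}{1-z} \right) ,
$$
so \eqref{bound} still holds with a constant $K$ independent of $N$.
Thus the same proof covers complex $\mu$ and $\nu$ in Theorem \ref{maintheorem},
as well as the complex displacements allowed in Proposition~3.1 of \cite{K1}.
\end{remark*}

\end{document}
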